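\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ucal}{\mathcal{U}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\aaa}{\mathsf{a}}
\newcommand{\bbb}{\mathsf{b}}
\newcommand{\fff}{\mathsf{f}}
\newcommand{\www}{\mathsf{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{\bf Bistable fronts in periodic media: an energy proof of phase reduction and realization}
\author{Claude}
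\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ding, Liang and Xu recently showed that periodic bistable equations with large or small period have a strictly ordered, exponentially attracting invariant curve of fronts, and that every smooth circle flow occurs on such a curve. We give a simpler proof of their three main theorems, with the same hypotheses, coordinates, norms and conclusions. One argument covers both period regimes. An explicit bounded weight makes the linearized equation dissipative transversally to the fronts. The invariant curve is then the limit of an evolving ordered family of initial data, from which it inherits its order. In the realization theorem, the zeros and the sign of the phase velocity are read off from one integral identity.
\end{abstract}
\noindent\textbf{Keywords:} bistable front; periodic medium; invariant manifold; weighted energy; comparison principle; circle flow.
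\par\smallskip
\noindent\textbf{Mathematics Subject Classification:} 35K57, 35C07, 35B27, 37L25.

\section{Introduction}

In this paper, we give an elementary derivation of the exact law of motion of a bistable interface in a periodic medium. The equation is
\begin{equation}\label{pde}
u_t=\partial_x\big(a(x/L)u_x\big)+b(x/L)u_x+f(x/L,u),\qquad x\in\R,\quad L>0,
\end{equation}
and its states $0$ and $1$ are stable. An entire solution $0<u<1$ is called a \emph{transition front} if, for some function $p(t)$, the value $u(t,p(t)+z)$ tends to $1$ as $z\to-\infty$ and to $0$ as $z\to+\infty$, uniformly in $t$. It is a \emph{stationary front} if it does not depend on $t$. It is a \emph{propagating pulsating front} with speed $c_L\neq0$ if $u=\Phi(x-c_Lt,x/L)$, where $\Phi$ is $1$-periodic in its second variable and has the uniform limits $1$ and $0$ as its first variable tends to $-\infty$ and $+\infty$.

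For constant coefficients, the basic results on bistable fronts are due to Fife and McLeod \cite{FM}. Pulsating fronts were constructed by Xin \cite{Xin} for nearly constant coefficients, and by Ding, Hamel and Zhao \cite{DHZ} for small and large periods under conditions that exclude pinning. Scheel and Tikhomirov \cite{ST} described pinning and depinning through a scalar equation on an invariant manifold. Ding, Liang and Xu \cite{DLX} proved that such a manifold exists for \eqref{pde} in both period limits, and that the resulting circle flow can be prescribed up to conjugacy. To our knowledge, theirs is the only proof of these results.

That proof treats the two limits separately. In each, a spectral gap is turned into uniform resolvent bounds for an extended operator, then into semigroup bounds, then into estimates for a time map, and finally into a contracting graph transform. At large periods it also uses maximal regularity and second variations of the flow. The order of the manifold is proved afterwards, at small periods by means of uniform H\"older estimates and Aronson's Gaussian bounds.

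We replace these steps by two observations. The first concerns the weight $e^{\beta z}$ that symmetrizes the linearization at a homogeneous front. This weight is unbounded, but it is the limit as $\delta\to0$ of the weights $\mu_\delta(\beta z)$, where
\begin{equation}\label{mu}
\mu_\delta(s)=\delta+\frac1{\delta+e^{-s}} .
\end{equation}
These are bounded above and below by positive constants. Since $\mu_\delta''\le\mu_\delta'$, the error made by the truncation has a favorable sign. We obtain one energy inequality for slowly varying and for rapidly oscillating coefficients. The second observation is that the phase is one-dimensional. By the intermediate value theorem, any final phase can therefore be reached from an \emph{ordered} curve of initial data. The energy inequality shows that the evolved curves converge, and the comparison principle shows that their limit is ordered.

Several ingredients are borrowed. The coordinates, the correctors, the phase--normal equations and the computations of Subsection~\ref{ss:res} follow \cite{DLX}, as does the discussion of the scalar flow. The reaction and the auxiliary function $B$ in Section~\ref{s:real} are adapted from the same paper. Energies with weight $e^{\beta z}$ go back to \cite{FM}; see also \cite{GR,MN}. The closest precedent we know for our coercivity inequality is due to Stannat \cite{St}, who proved one in unweighted $L^2$ for homogeneous convex--concave reactions. Obtaining an invariant manifold from two-point problems on $[-T,0]$ is a known method for inertial manifolds; see \cite[Section~2.7]{Ze}, and \cite{MS,Ro} for the underlying cone condition. No result of \cite{DLX} and no invariant manifold theorem for partial differential equations is assumed.

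\subsection{Common and regime-specific hypotheses}

Let $\T=\R/\Z$. We always assume that $a,b\in C^3(\T)$, $a\ge a_*>0$, $f\in C^4(\T\times[0,1])$, and that for some $\gamma_0>0$ and $\delta_0\in(0,1/2)$,
\begin{equation}\label{stable}
f(y,0)=f(y,1)=0,\qquad f_u(y,u)\le-\gamma_0\quad\text{if }u\le\delta_0\text{ or }u\ge1-\delta_0 .
\end{equation}
As in \cite{DLX}, $f$ is extended to $\T\times\R$ so that \eqref{stable} persists and the derivatives of orders one to four are bounded.

\begin{assumption}[Large periods]\label{A:large}
Each $f(y,\cdot)$ has exactly one zero $\vartheta(y)$ in $(0,1)$, and is negative on $(0,\vartheta(y))$ and positive on $(\vartheta(y),1)$.
\end{assumption}

By \cite{FM}, there is then a unique pair $(\phi(y,\cdot),c(y))$, with $\phi$ decreasing in $z$, such that
\begin{equation}\label{frozen}
a(y)\phi_{zz}+(b(y)+c(y))\phi_z+f(y,\phi)=0,\quad \phi(y,-\infty)=1,\quad\phi(y,0)=\tfrac12,\quad\phi(y,+\infty)=0.
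\end{equation}

\begin{assumption}[Small periods]\label{A:small}
Let $a_h=(\int_0^11/a)^{-1}$, $b_h=a_h\int_0^1b/a$ and $\bar f=\int_0^1f(y,\cdot)\,dy$. The equation $a_hU''+b_hU'+\bar f(U)=0$ has a strictly decreasing solution with $U(-\infty)=1$, $U(0)=1/2$ and $U(+\infty)=0$.
\end{assumption}

By a \emph{reference front} we mean $\varphi=\phi(y,\cdot)$ or $\varphi=U$. We write its equation as $a_0\varphi''+d_0\varphi'+g(\varphi)=0$ and define its \emph{adjoint function} $\psi$ by
\begin{equation}\label{adjoint}
\beta=\frac{d_0}{a_0},\qquad \psi=\frac{e^{\beta z}\varphi'}{\int e^{\beta z}\varphi'^2},\qquad\text{so that}\quad a_0\psi''-d_0\psi'+g'(\varphi)\psi=0 .
\end{equation}

\subsection{Main results}

We write the coordinates of \cite{DLX} in a notation common to the two regimes. The small parameter is $\eps$, the position of the front is $p$, and its phase is $y=\kappa p$. There are three spaces $E_1\subset E_0\subset E_{-1}$, with norms $\|\cdot\|_j$.

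\medskip\noindent\emph{Large periods.} Put $\eps=\kappa=1/L$. Fix a smooth $\rho$ with $\rho(z)=|z|$ for $|z|\ge1$, let $\|v\|_{H^j_\eta}=\|e^{\eta\rho}v\|_{H^j}$, and take $E_j=H^{j+1}_\eta(\R)$. With $\psi_y$ the adjoint function of $\phi(y,\cdot)$, set
\[
V_y=\phi(y,\cdot),\qquad \ell_yv=\int\psi_yv,\qquad \Theta(p,w)=(V_y+w)(\cdot-p).
\]

\noindent\emph{Small periods.} Put $\eps=L$, $\kappa=1$, $c\equiv0$ and $E_j=H^j(\R)$. Let $\chi,\zeta$ be the periodic functions of mean zero with $a(1+\chi')=a_h$ and $a\zeta'=b-b_h$, and write $\Ccal m=m+L\chi(x/L)m'+L\zeta(x/L)m$. With $U_y=U(\cdot-y)$ and $\psi_y=\psi(\cdot-y)$, where $\psi$ is the adjoint function of $U$, set
\[
V_y=U_y+L\chi(x/L)U_y',\qquad \ell_yv=\langle v,\Ccal\psi_y\rangle,\qquad \Theta(p,w)=V_y+w .
\]
In both cases the phase space is $\Xcal=V_0+E_0$, and the tube of radius $r$ is
\[
\Ucal_r=\{\Theta(p,w):\ p\in\R,\ \ell_{\kappa p}w=0,\ \|w\|_0<r\}.
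\]
The first theorem combines Theorems~1.1 and~1.2 of \cite{DLX}.

\begin{theorem}[Invariant front families]\label{T:main}
Let Assumption~\ref{A:large} or Assumption~\ref{A:small} hold, and use the corresponding notation. There are $\eps_0,C,\nu>0$ and $0<r_1<r$, and at large periods $\eta>0$, with the following property. For $0<\eps\le\eps_0$ there are $h:\R\to E_0$ and $s:\R\to\R$, with $\ell_yh(y)=0$, such that
\[
Z_p=\Theta(p,h(\kappa p)),\qquad v_L(p)=s(\kappa p),\qquad \Mcal=\{Z_p:p\in\R\}
\]
satisfy the assertions below.
\begin{enumerate}
\item We have $\sup\|h\|_0+\Lip_{E_0}(h)+\sup|s-c|+\Lip(s-c)\le C\eps$. Moreover, $Z_{p+L}(x+L)=Z_p(x)$, the velocity $v_L$ is $L$-periodic, and $Z_p(x)$ is strictly increasing in $p$ for every $x$.
\item The curve $\Mcal$ is totally invariant, and its solutions are exactly $Z_{p(t)}$ with $\dot p=v_L(p)$. Zeros of $v_L$ give stationary fronts. Each bounded component of $\{v_L\ne0\}$ gives a transition front that connects the stationary fronts at its ends. If $v_L$ never vanishes, $\Mcal$ is the orbit of one propagating pulsating front, with speed $c_L=L/\int_0^Lv_L^{-1}\,dp$.
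\item These solutions are classical and $0<Z_p<1$. Uniformly in $p$, $Z_p(p+z)$ tends to $1$ as $z\to-\infty$ and to $0$ as $z\to+\infty$.
\item A solution starting in $\Ucal_{r_1}$ stays in $\Ucal_r$ for all $t\ge0$, and its coordinates satisfy
\begin{equation}\label{attraction}
\|w(t)-h(y(t))\|_0\le Ce^{-\nu t}\|w(0)-h(y(0))\|_0 .
\end{equation}
Every entire orbit contained in $\Ucal_r$ lies on $\Mcal$.
\item At large periods, $h$ and $s$ are $1$-periodic and
\[
\|h\|_{C^1(\T;H^1_\eta)}+\|h\|_{C(\T;H^2_\eta)}+\|s-c\|_{C^1(\T)}\le C\eps .
\]
The map $p\mapsto Z_p$ is a $C^1$ embedding into $\Xcal$, $\partial_pZ_p(x)>0$ everywhere, and the convergence in item~3 is uniformly exponential.
\item At small periods, if $s\equiv0$, then each $Z_p$ is Lyapunov stable in $\Xcal$, and every solution starting near $Z_p$ converges exponentially in $L^2$ to a nearby member of $\Mcal$.
\end{enumerate}
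\end{theorem}

The second theorem is Theorem~1.3 of \cite{DLX}.

\begin{theorem}[Realization of smooth circle flows]\label{T:real}
Let $\Phi^q_t$ be the flow of $\dot\theta=q(\theta)$, where $q\in C^\infty(\T)$. There are $L>0$ and a smooth $f$ satisfying \eqref{stable} and Assumption~\ref{A:large} such that $u_t=u_{xx}+f(x/L,u)$ has a $C^1$ embedded invariant curve $\Mcal=\{Z_p\}$ in $\phi(0,\cdot)+H^1_\eta$ with the following properties. It is strictly ordered, satisfies $Z_{p+L}(x+L)=Z_p(x)$, consists of orbits of transition fronts, and attracts as in \eqref{attraction}. If $\overline S_t$ is the flow induced on the quotient $\widehat\Mcal$ of $\Mcal$ by translations in $L\Z$, there is an orientation-preserving homeomorphism $\mathcal H:\T\to\widehat\Mcal$ with
\[
\mathcal H\circ\Phi^q_t=\overline S_t\circ\mathcal H\qquad(t\in\R).
\]
\end{theorem}

\subsection{Organization and conventions}

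Section~\ref{s:ex} constructs the curve in both regimes at once. Section~\ref{s:dyn} proves its strict order and describes its dynamics, and Section~\ref{s:real} proves Theorem~\ref{T:real}. Primes on functions of space denote spatial derivatives. A subscript $y$ denotes dependence on the phase, and $\partial_y$ denotes differentiation. Constants $C$ do not depend on $\eps$, $r$, the phase or the time interval.

Apart from \eqref{frozen}, we use the following textbook facts.
\begin{itemize}
\item For a $C^3$ family of ordinary differential equations with a common hyperbolic equilibrium, the solutions on the stable manifold are $C^3$ functions of their initial point and of the parameters, with values in a space of exponentially decaying functions \cite{CH}.
\item For each \emph{fixed} $L$, equation \eqref{pde} generates a continuous global semiflow $S_t$ on $\Xcal$, and $u-V_0\in L^2(0,T;E_1)\cap H^1(0,T;E_{-1})$. Functions in this \emph{energy class} are continuous into $E_0$, and their squared $E_0$ norms obey the chain rule \cite{LM}.
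\item For each fixed $L$, bounded solutions are classical for $t>0$ and obey interior gradient estimates, the comparison principle and the strong maximum principle \cite{LSU,PW}.
\end{itemize}

\section{Existence of invariant front families}\label{s:ex}

\subsection{The phase--normal equations}

At large periods let $\iota=1$, use $z=x-p$ as the space variable, and let $\aaa,\bbb,\fff$ be $a,b,f$ evaluated at $y+\eps z$. At small periods let $\iota=0$, and evaluate them at $x/L$. Define
\begin{align*}
e_y&=\iota V_y'-\kappa\,\partial_yV_y,&
A_yv&=(\aaa v')'+(\bbb+c(y))v'+\fff_u(V_y)v,\\
R_y&=(\aaa V_y')'+\bbb V_y'+\fff(V_y)+c(y)e_y,&
N_y(w)&=\fff(V_y+w)-\fff(V_y)-\fff_u(V_y)w .
\end{align*}
Insert $u=\Theta(p,w)$ into \eqref{pde} and write $\dot p=c(y)+\sigma$. The result is
\begin{equation}\label{system}
\dot y=P(y,w),\qquad w_t=A_yw+G(y,w),\qquad \ell_yw=0,
\end{equation}
where
\[
P=\kappa(c+\sigma),\qquad G=R_y+N_y(w)+\sigma(e_y+\iota w').
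\]
Differentiating the constraint in time determines $\sigma$:
\begin{equation}\label{sigma}
\sigma(y,w)=-\frac{\ell_y\big(A_yw+R_y+N_y(w)\big)+\kappa c\,(\partial_y\ell_y)w}{\Delta(y,w)},\qquad
\Delta=\ell_y(e_y+\iota w')+\kappa(\partial_y\ell_y)w .
\end{equation}

\subsection{Reference fronts, residual estimates, and the coordinate chart}\label{ss:res}

\begin{lemma}[Reference fronts]\label{L:front}
For every reference front, $\varphi'<0$ and $\varphi''/\varphi'$ is bounded. The functions $\min(\varphi,1-\varphi)$ and $\psi$, and the first four derivatives of $\varphi$ and $\psi$, decay exponentially. At large periods $c\in C^3(\T)$, and there is $\eta_0>0$ such that, for $j\le2$ and $k\le3$, the derivatives $\partial_y^j\partial_z^k$ of $\phi$ and $\psi_y$ are continuous and
\[
|\partial_y^j\partial_z^k(\phi-\mathbf 1_{z<0})|+|\partial_y^j\partial_z^k\psi_y|\le Ce^{-\eta_0|z|}\qquad(z\ne0).
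\]
\end{lemma}

\begin{proof}
The function $\varphi'\le0$ solves a linear second-order equation. A zero would be double, so there is none. By \eqref{stable}, $(0,0)$ is a saddle of the front equation, with exponents $\lambda_-<0<\lambda_+$ whose sum is $-\beta$. Hence $\varphi''/\varphi'\to\lambda_-$ and $\psi'/\psi\to-\lambda_+$ as $z\to+\infty$. The other end is symmetric, and higher derivatives are controlled by the equations.

Regard $y$ and $c$ as independent parameters near a frozen pair. Let $\varphi^\pm$ be the solutions near $\varphi$ on $\pm z\ge0$ that equal $1/2$ at $0$ and have the same limit as $\varphi$ at $\pm\infty$. The function $n=\partial_c\varphi^\pm$ satisfies $n(0)=0$ and $a_0[e^{\beta z}(\varphi'n'-\varphi''n)]'=-e^{\beta z}\varphi'^2$. Integration over the two half-lines gives
\[
a_0\varphi'(0)\,\partial_c\big[(\varphi^+)'(0)-(\varphi^-)'(0)\big]=\int e^{\beta z}\varphi'^2\ne0 .
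\]
By the implicit function theorem and uniqueness in \eqref{frozen}, $c(y)$ and $\phi_z(y,0)$ are $C^3$. Now $\phi$ and $e^{\beta z}\phi_z$ solve \eqref{frozen} and the equation in \eqref{adjoint}. Together these form a $C^3$ system in $\R^4$. Our orbit joins its hyperbolic equilibria $(1,0,0,0)$ and $0$, and its value at $z=0$ is $C^3$ in $y$. The stable manifold theorem and compactness of $\T$ give the bounds.
\end{proof}

From now on $\eta\le\eta_0/2$.

\begin{lemma}[Residual and nonlinear estimates]\label{L:res}
For small $r_0$ and $\eps$, the maps $\sigma$ and $G$ are $C^1$ from $\R\times\{\|w\|_0<r_0\}$ into $\R$ and $E_{-1}$. On this set,
\begin{gather}
|\Delta-1|+\sum_{j=0,1}\big(|\partial_y^j\sigma|+|\partial_y^jP|+\|\partial_y^jG\|_{-1}\big)\le C(\eps+\|w\|_0),\label{est1}\\
|D_w\sigma\,v|+|D_wP\,v|\le C\|v\|_0,\qquad \|D_wG\,v\|_{-1}\le C(\eps+\|w\|_0)\|v\|_1 .\label{est2}
\end{gather}
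\end{lemma}

\begin{proof}
By Lemma~\ref{L:front}, $A_y\in\mathcal L(E_1,E_{-1})$ and $e_y\in E_0$ are bounded in $C^1$ as functions of $y$, and $\ell_y\in E_{-1}^*$ is bounded in $C^2$. Also $\ell_ye_y=1+O(\eps)$, and $\kappa c=O(\eps)$ in $C^1$. The product of two elements of $E_0$ and a bounded function lies in $E_{-1}$, because $H^1_\eta\subset L^\infty$ and $L^1\subset H^{-1}$. Taylor's formula therefore shows that $N$ is $C^1$, with
\[
\|N_y(w)\|_{-1}+\|\partial_yN_y(w)\|_{-1}\le C\|w\|_0^2,\qquad \|D_wN_y(w)v\|_{-1}\le C\|w\|_0\|v\|_0 .
\]
The lemma now follows from \eqref{sigma} and the quotient rule, once we know that
\begin{equation}\label{consistency}
\|R_y\|_{-1}+\|\partial_yR_y\|_{-1}+\|\ell_yA_y\|_{E_1^*}\le C\eps,\qquad \|\ell_yA_y\|_{E_0^*}+\|\partial_y(\ell_yA_y)\|_{E_0^*}\le C .
\end{equation}
The derivatives here are continuous in $y$, by the formulas below and dominated convergence.

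\emph{Large periods.} Subtracting \eqref{frozen} gives
\[
R_y=\big((\aaa-a(y))\phi_z\big)'+(\bbb-b(y))\phi_z+f(y+\eps z,\phi)-f(y,\phi)-\eps c\,\partial_y\phi .
\]
Since $f(y,0)=f(y,1)=0$, we have $|\partial_y^jf(y,u)|\le C\min(u,1-u)$ for $j\le2$ and $0\le u\le1$. Thus $R_y$ and $\partial_yR_y$ are bounded by $C\eps(1+|z|)e^{-\eta_0|z|}$. Next, $\ell_yA_yv=\int vA_y^*\psi_y$, where $A_y^*$ is the formal adjoint. Subtracting the equation in \eqref{adjoint} gives the same pointwise bound for $A_y^*\psi_y$ and its $y$-derivative.

\emph{Small periods.} Suppose $k(\tau,x)$ is $1$-periodic with mean zero in $\tau$, and $|k|+|k_x|\le\omega(x)$. With $\hat k=\int_0^\tau k\,d\tau'$ we have $k(x/L,x)=L[\hat k(x/L,x)]'-L\hat k_x(x/L,x)$, so
\begin{equation}\label{average}
\|k(x/L,x)\|_{H^{-1}}\le CL\|\omega\|_{L^2}.
\end{equation}
From $\aaa V_y'=a_hU_y'+L\aaa\chi U_y''$ and the equation for $U$ we obtain
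\[
R_y=(a_h\bbb/\aaa-b_h)U_y'+\fff(U_y)-\bar f(U_y)+O_{H^{-1}}(L),
\]
where the remainder has a $y$-derivative of the same order. Thus \eqref{average} bounds $R_y$ and $\partial_yR_y$. For any $m\in C^2$, the definitions of $\chi$ and $\zeta$ give
\begin{equation}\label{flux}
\aaa(\Ccal m)'-\bbb\,\Ccal m=a_hm'-b_hm+L\,\mathcal Dm,\qquad \mathcal Dm=\aaa\chi m''+(\aaa\zeta-\bbb\chi)m'-\bbb\zeta m .
\end{equation}
Taking $m=\psi_y$ and using \eqref{adjoint}, we find
\[
A_y^*\Ccal\psi_y=L(\mathcal D\psi_y)'+\fff_u(V_y)\,\Ccal\psi_y-\bar f'(U_y)\psi_y .
\]
This function and its $y$-derivative are bounded in $L^2$. It also equals $(\fff_u(U_y)-\bar f'(U_y))\psi_y+O_{H^{-1}}(L)$, which is $O(L)$ in $H^{-1}$ by \eqref{average}.
\end{proof}

\begin{lemma}[Phase--normal decomposition]\label{L:chart}
For small $r_0$ and $\eps$, the tube $\Ucal_{r_0}$ is open, and the coordinates $(p,w)$ are unique and continuous on it. If $u=\Theta(p_0,v)$ with $\|v\|_0$ small and no constraint on $v$, then $u\in\Ucal_{r_0}$ and $|p-p_0|+\|w\|_0\le C\|v\|_0$.
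\end{lemma}

\begin{proof}
Given $u=\Theta(p_0,v)$, define $w_p$ by $u=\Theta(p,w_p)$ and put $\Pi(p,u)=\ell_{\kappa p}w_p$. Then $\partial_p\Pi=\Delta(\kappa p,w_p)$, and $\|w_p\|_0\le C(\|v\|_0+|p-p_0|)$ for $|p-p_0|\le1$. By \eqref{est1} there is a fixed $\varrho>0$ such that $\partial_p\Pi\ge1/2$ for $|p-p_0|\le\varrho$, provided $\|v\|_0$ and $\eps$ are small. Since $|\Pi(p_0,u)|\le C\|v\|_0$, this interval contains exactly one zero. It satisfies the stated bound and depends continuously on $u$.

If $u$ has two representations in $\Ucal_{r_0}$, the reference fronts centered at the two positions are within $C(r_0+\eps)$ of each other in $L^2$. Each crosses $1/2$ at its center with uniformly negative slope. So the positions differ by less than $\varrho$ when $r_0$ and $\eps$ are small, and hence coincide.
\end{proof}

The function $\Pi$ is $C^1$ on $\R\times(V_0+E_{-1})$. Along a solution in the tube, $p$ is therefore of class $H^1$, $w$ is in the energy class, and \eqref{system} holds.

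\subsection{The transverse energy inequality}

Let $0<\delta\le1$ and $n=\mu_\delta-\delta$, with $\mu_\delta$ from \eqref{mu}. Then $n'=n(1-\delta n)>0$ and $n''=(1-2\delta n)n'$. Consequently,
\begin{equation}\label{muprop}
\mu_\delta''\le\mu_\delta',\qquad 1/\mu_\delta\le1+e^{-s},\qquad \mu_\delta\to e^s\ \text{locally uniformly as }\delta\to0 .
\end{equation}
For fixed $\delta$, the derivatives of $\mu_\delta$ decay exponentially at both ends.

\begin{lemma}[Coercivity with a bounded weight]\label{L:coer}
Fix a reference front $\varphi$. For each small $\eps$ let a set of pairs of functions $(\aaa,\www)$ be given. Assume that they are uniformly bounded, that $\aaa\ge a_*$, and that $\www\le-\gamma_0$ outside a fixed interval $I_0=[-R,R]$. Assume also that, along every sequence of pairs with $\eps\to0$,
\[
1/\aaa\rightharpoonup1/a_0,\qquad \www\rightharpoonup g'(\varphi)\qquad\text{weakly-$*$ in }L^\infty(\R).
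\]
Then there is $\delta>0$ such that, with $\bar m(z)=\mu_\delta(\beta z)$, for all $\eps\le\delta$ and $v\in H^1(\R)$,
\begin{equation}\label{coer}
\int\bar m(\aaa v'^2-\www v^2)+\frac1\delta\Big(\int\psi v\Big)^2\ge\delta\int\bar m(v'^2+v^2).
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $\eps_k\le\delta_k\to0$ and $v_k$ with $\int\bar m_k(v_k'^2+v_k^2)=1$ for which the left side is less than $\delta_k$. Along a subsequence, $v_k\to v$ weakly in $H^1_{\rm loc}$ and locally uniformly, and $\int e^{\beta z}(v'^2+v^2)\le1$. The first integral in \eqref{coer} is bounded, so $\int\psi v_k\to0$. Since $\psi^2/\bar m_k\le\psi^2(1+e^{-\beta z})\in L^1$, the tails of $\int\psi v_k$ are uniformly small. Hence $\int\psi v=0$.

Let $I\supset I_0$ be a bounded interval. Outside $I$ the first integrand in \eqref{coer} is nonnegative. On $I$ we use $\aaa_kv_k'^2\ge2a_0v'v_k'-a_0^2v'^2/\aaa_k$. Letting $k\to\infty$ and then $I\uparrow\R$, we obtain
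\[
0\ge\int e^{\beta z}\big(a_0v'^2-g'(\varphi)v^2\big)=a_0\int e^{\beta z}(v'-\varpi v)^2,\qquad \varpi=\varphi''/\varphi' .
\]
The equality is the classical ground-state identity. For compactly supported $v$ it follows by one integration by parts from $a_0(\varpi'+\varpi^2+\beta\varpi)=-g'(\varphi)$, and it extends by density because $\varpi$ is bounded. Thus $v$ is a multiple of $\varphi'$, and $\int\psi v=0$ forces $v=0$. But then
\[
\delta_k>\int\bar m_k(\aaa_kv_k'^2-\www_kv_k^2)\ge\min(a_*,\gamma_0)-C\int_{I_0}\bar m_kv_k^2\longrightarrow\min(a_*,\gamma_0),
\]
which is impossible.
\end{proof}

\begin{lemma}[Energy inequality]\label{L:energy}
For small fixed $\eta$ and all small $\eps$, there are norms $|\cdot|_y$ on $E_0$, uniformly equivalent to $\|\cdot\|_0$, and a constant $\gamma>0$ independent of $\eps$, with the following property. If $v$ is in the energy class and $|\dot y|\le\gamma$, then
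\begin{equation}\label{energy}
\frac d{dt}|v|_y^2+\gamma\|v\|_1^2\le C\big(\|v_t-A_yv\|_{-1}^2+|\ell_yv|^2\big).
\end{equation}
\end{lemma}

\begin{proof}
We first find weights $m_y>0$, with $m_y$, $1/m_y$, $m_y'$ and $\partial_ym_y$ uniformly bounded, and a constant $\gamma_1>0$ such that
\begin{equation}\label{garding}
-\langle A_yv,m_yv\rangle\ge\gamma_1\|v\|_{H^1}^2-C|\ell_yv|^2\qquad(v\in H^1(\R)).
\end{equation}
For any weight $m$, with $\www=\fff_u(V_y)$,
\begin{equation}\label{parts}
-\langle A_yv,mv\rangle=\int m(\aaa v'^2-\www v^2)+\int J\,vv',\qquad J=\aaa m'-(\bbb+c)m .
\end{equation}
The constant-coefficient flux $\bar J=a_0\bar m'-d_0\bar m$ satisfies $\bar J'=a_0\beta^2(\mu_\delta''-\mu_\delta')\le0$. Hence $\int\bar Jvv'\ge0$.

At small periods, Lemma~\ref{L:coer} applies in the variable $z=x-y$ to all $y$ simultaneously, by periodic averaging. Fix the resulting $\delta$ and put $m_y=\Ccal[\bar m(\cdot-y)]$. In the uniform norm, $m_y=\bar m+O(\eps)$, and $J=\bar J+O(\eps)$ by \eqref{flux}. Also $\ell_yv=\int\psi_yv+O(\eps)\|v\|_{L^2}$. Thus \eqref{coer} and \eqref{parts} give \eqref{garding}.

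At large periods, first fix $y=y_0$. Lemma~\ref{L:coer} applies because the coefficients converge locally uniformly. Fix $\delta$ and take $m=\bar m$. Since $|z|(|\bar m'|+|\bar m''|)$ is bounded, $J'=\bar J'+O(\eps)$ uniformly. So $\int Jvv'\ge-C\eps\|v\|_{L^2}^2$, and \eqref{garding} holds at $y_0$. The maps $y\mapsto A_y\in\mathcal L(H^1,H^{-1})$ and $y\mapsto\psi_y\in L^2$ are Lipschitz uniformly in $\eps$. The same weight therefore works on a neighborhood of $y_0$ that does not depend on $\eps$. Cover $\T$ by finitely many such neighborhoods. The left side of \eqref{garding} is linear in the weight, so a smooth partition of unity in $y$ produces $m_y$.

At small periods put $|v|_y^2=\int m_yv^2$. Then
\[
\frac d{dt}|v|_y^2=2\langle A_yv,m_yv\rangle+2\langle v_t-A_yv,m_yv\rangle+\dot y\int(\partial_ym_y)v^2,
\]
and \eqref{energy} follows from \eqref{garding} and Young's inequality.

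At large periods put $\tilde v=e^{\eta\rho}v$ and $\tilde A_y=e^{\eta\rho}A_ye^{-\eta\rho}$. The operator $\tilde A_y-A_y$ is of first order with coefficients $O(\eta)$, and $\ell_y\tilde v=\ell_yv+O(\eta)\|\tilde v\|_{L^2}$. For small $\eta$, \eqref{garding} and ellipticity thus give
\[
\int m_y\tilde v\,\tilde A_y\tilde v\le-\frac{\gamma_1}2\|\tilde v\|_{H^1}^2+C|\ell_yv|^2,\qquad
-\int\tilde v''\tilde A_y\tilde v\le-\frac{a_*}2\|\tilde v''\|_{L^2}^2+C_1\|\tilde v\|_{H^1}^2 .
\]
Take $\theta=\gamma_1/(4C_1)$ and $|v|_y^2=\int(m_y\tilde v^2+\theta\tilde v'^2)$. The time derivative of this quantity is $2\int(m_y\tilde v-\theta\tilde v'')\tilde v_t+\dot y\int(\partial_ym_y)\tilde v^2$, and \eqref{energy} follows as before.
\end{proof}

\subsection{Estimates for one and two orbits}

Fix $\nu>0$ with $4\nu|v|_y^2\le\frac\gamma2\|v\|_1^2$ for all $v$ and $y$. Below, $r<r_0$ is chosen small, and then $\eps$ is chosen small in terms of $r$.

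For an orbit in $\Ucal_r$, Lemma~\ref{L:res} gives $|\dot y|\le C(\eps+r)\le\gamma$ and $\|G\|_{-1}\le C\eps+C(\eps+r)\|w\|_1$. Hence \eqref{energy} yields $\frac d{dt}|w|_y^2+\frac\gamma2\|w\|_1^2\le C\eps^2$, and
\begin{equation}\label{apriori}
\|w(t)\|_0\le C_0\big(e^{-\nu t}\|w(0)\|_0+\eps\big),\qquad \int_t^{t+\tau}\|w\|_1^2\le C\big(\|w(t)\|_0^2+\eps^2\big)\quad(0\le\tau\le1),
\end{equation}
where $C_0\ge1$. Since $\dot p$ is bounded, an orbit can leave $\Ucal_r$ only when $\|w\|_0$ reaches $r$. With $r_1=r/(2C_0)$, orbits starting in $\Ucal_{r_1}$ therefore stay in $\Ucal_r$.

Our initial data will be
\begin{equation}\label{data}
\Gamma_\alpha(x)=\phi(\eps x,x-\alpha)\quad\text{at large periods},\qquad \Gamma_\alpha(x)=U(x-\alpha)\quad\text{at small periods}.
\end{equation}
They take values in $(0,1)$, depend continuously on $\alpha$ in $\Xcal$, and \emph{increase with $\alpha$}. The last property is the reason for writing $\eps x$ instead of $\eps\alpha$ in \eqref{data}. By Lemma~\ref{L:front}, $\Gamma_\alpha=\Theta(\alpha,v)$ with $\|v\|_0\le C\eps$. Lemma~\ref{L:chart} and \eqref{apriori} then give a constant $K$, independent of $r$ and $\eps$, such that $\|w\|_0\le K\eps$ along every orbit $S_t\Gamma_\alpha$. We call an orbit \emph{thin} if it satisfies this bound, and we require $K\eps<r_1$.

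Let $(y,w)$ be an orbit in $\Ucal_r$ and $(\hat y,\hat w)$ a thin orbit. Put $\xi=y-\hat y$ and $v=w-\hat w$. Then
\[
v_t-A_yv=(A_y-A_{\hat y})\hat w+G(y,w)-G(\hat y,\hat w),\qquad \ell_yv=(\ell_{\hat y}-\ell_y)\hat w .
\]
Pass from $(\hat y,\hat w)$ to $(y,\hat w)$ using \eqref{est1}, and from there to $(y,w)$ using \eqref{est2}. This gives
\begin{equation}\label{linear}
\begin{aligned}
|\dot\xi|&\le C(\|v\|_0+\eps|\xi|)+\omega(t),\\
\|v_t-A_yv\|_{-1}+|\ell_yv|&\le C(\eps+r)\|v\|_1+k(t)|\xi|+\omega(t),
\end{aligned}
\end{equation}
with $\omega=0$ and $k=C(\eps+\|\hat w\|_1)$. By \eqref{apriori},
\begin{equation}\label{k}
\int_Ik^2\le C\eps^2\qquad\text{on every interval $I$ of length at most }1.
\end{equation}
The term $\omega$ will be needed only for differentiability.

\begin{lemma}[Two-point estimate]\label{L:two}
Suppose $|\dot y|\le\gamma$ and \eqref{linear}--\eqref{k} hold on $[-T,0]$. Put $Q=e^{-\nu T}\|v(-T)\|_0+\|e^{\nu t}\omega\|_{L^2(-T,0)}$. For small $r$ and $\eps$,
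\begin{equation}\label{two}
\|v(0)\|_0\le C\big(Q+\eps|\xi(0)|\big),\qquad e^{-\nu T}|\xi(-T)|\le C\big(Q+|\xi(0)|\big).
\end{equation}
\end{lemma}

\begin{proof}
After the term $C(\eps+r)^2\|v\|_1^2$ is absorbed, \eqref{energy} reads
\begin{equation}\label{diff}
\frac d{dt}|v|_y^2+\frac\gamma2\|v\|_1^2\le C(k^2\xi^2+\omega^2).
\end{equation}
Let $M_v=\sup e^{\nu t}\|v(t)\|_0$ and $M_\xi=\sup e^{\nu t}|\xi(t)|$, over $[-T,0]$. The function $\mathcal E=e^{2\nu t}|v|_y^2$ satisfies $\dot{\mathcal E}+2\nu\mathcal E\le C(k^2M_\xi^2+e^{2\nu t}\omega^2)$. We integrate this forward from $-T$, using \eqref{k}, and integrate the first line of \eqref{linear} backward from $0$. The results are
\[
M_v\le C(Q+\eps M_\xi),\qquad M_\xi\le|\xi(0)|+C(M_v+\eps M_\xi+Q).
\]
For small $\eps$ these give $M_\xi\le C(Q+|\xi(0)|)$, and then \eqref{two}.
\end{proof}

\subsection{The invariant graph and normal attraction}

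\begin{proposition}[Existence, weak order, and attraction]\label{P:graph}
There are $h$ and $s$ satisfying the bounds and periodicity in item~1 of Theorem~\ref{T:main}, the first sentence of item~2, and items~4 and~6. Moreover,
\begin{equation}\label{weak}
0\le Z_{p_1}\le Z_{p_2}\le1\qquad(p_1<p_2).
\end{equation}
\end{proposition}

\begin{proof}
\emph{Construction.} For $T>0$, the position of $S_T\Gamma_\alpha$ is continuous in $\alpha$ and differs from $\alpha$ by at most $C(1+T)$. So for each $p$ there is a smallest $\alpha=\alpha_T(p)$ at which this position equals $p$. By the intermediate value theorem, $\alpha_T$ is increasing. Write
\[
Z^T_p=S_T\Gamma_{\alpha_T(p)}=\Theta\big(p,h^T(\kappa p)\big).
\]
By the comparison principle, the functions $Z^T_p$ satisfy \eqref{weak}. Each is the value at time $0$ of a thin orbit defined on $[-T,0]$. For $T'\ge T$, Lemma~\ref{L:two} therefore gives
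\[
\|h^{T'}(y_1)-h^T(y_2)\|_0\le Ce^{-\nu T}+C\eps|y_1-y_2| .
\]
Thus $h^T$ converges uniformly to a function $h$ with $\ell_yh(y)=0$, $\|h\|_0\le K\eps$ and $\Lip(h)\le C\eps$, and \eqref{weak} passes to the limit. Put $s(y)=c(y)+\sigma(y,h(y))$. The bounds on $s-c$ follow from Lemma~\ref{L:res}.

\emph{Invariance and completeness.} Let $(y,w)$ be any orbit in $\Ucal_r$ on $[-T,0]$. Compare it with the orbit that defines $h^{T'}(y(0))$, and let $T'\to\infty$. Since $\xi(0)=0$, we get
\begin{equation}\label{pullback}
\|w(0)-h(y(0))\|_0\le Ce^{-\nu T}.
\end{equation}
In particular, entire orbits in $\Ucal_r$ lie on $\Mcal$. For $t\ge0$, \eqref{pullback} also applies to the coordinates of $S_tZ_p^T$. Letting $T\to\infty$ shows that $S_tZ_p\in\Mcal$. By \eqref{system}, $S_tZ_p=Z_{p(t)}$ with $\dot p=v_L(p)$. Since $v_L$ is bounded and Lipschitz, this scalar flow is defined for all real times, and $\Mcal$ is totally invariant.

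Hence $\Mcal$ is exactly the union of the entire orbits in $\Ucal_r$. Translation by $L$ commutes with $S_t$, preserves $\Ucal_r$ and adds $L$ to the position. This proves $Z_{p+L}(x+L)=Z_p(x)$ and the periodicity of $v_L$. At large periods, it says that $h$ and $s$ are $1$-periodic.

\emph{Attraction.} For an orbit in $\Ucal_r$ on $[-T,0]$, put $d(t)=\|w(t)-h(y(t))\|_0$. Compare it with the orbit on $\Mcal$ that has the same phase at time $0$. Lemma~\ref{L:two} gives
\[
d(0)\le Ce^{-\nu T}\|v(-T)\|_0,\qquad |\xi(-T)|\le C\|v(-T)\|_0 .
\]
Also $\|v(-T)\|_0\le d(-T)+C\eps|\xi(-T)|$, so $\|v(-T)\|_0\le2d(-T)$. After a time shift, this is \eqref{attraction}.

Finally, suppose that $s\equiv0$ at small periods. Then $|\dot y|=|\sigma(y,w)-\sigma(y,h(y))|\le Cd(t)\le Ce^{-\nu t}d(0)$. So $y(t)$ has a limit $y_\infty$, with $|y_\infty-y(0)|\le Cd(0)$ and $\|u(t)-Z_{y_\infty}\|_{L^2}\le Ce^{-\nu t}d(0)$. Continuity of the coordinates gives item~6.
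\end{proof}

\subsection{Profile regularity and range}

\begin{proposition}[Regularity at large periods]\label{P:C1}
At large periods the estimate in item~5 holds, and $p\mapsto Z_p$ is a $C^1$ embedding.
\end{proposition}

\begin{proof}
Along an orbit on $\Mcal$, the function $w(t)=h(y(t))$ is Lipschitz into $E_0$. For almost every $t$ we thus have $\|w_t\|_0\le C\eps$ and
\[
\aaa w''=w_t-G(y,w)-(\aaa'+\bbb+c)w'-\fff_u(V_y)w .
\]
The right side is $O(\eps)$ in $L^2_\eta$, so $\|w\|_1\le C\eps$. By the formulas for $G$ and $R_y$, the right side is then bounded in $H^1_\eta$, so $w$ is bounded in $H^3_\eta$. Both bounds extend to every $t$ by weak lower semicontinuity. Hence $\sup\|h\|_1\le C\eps$, and interpolation between $H^1_\eta$ and $H^3_\eta$ shows that $h$ is continuous into $E_1$.

Fix an orbit $(\bar y,\bar w)$ on $\Mcal$. For two orbits $(y_i,w_i)$ on $\Mcal$ with $y_1(0)\ne y_2(0)$, consider
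\[
(\xi,v)=\frac{(y_1-y_2,\ w_1-w_2)}{y_1(0)-y_2(0)}\qquad(t\le0).
\]
The equation $\dot y=\eps s(y)$, the Lipschitz bound for $h$, and \eqref{diff} imply
\begin{equation}\label{growth}
|\xi(t)|^2+\|v(t)\|_0^2+\int_{t-1}^t\|v\|_1^2\le Ce^{C\eps|t|}.
\end{equation}
The map $(y,w)\mapsto(P,A_yw+G,\ell_yw)$ is $C^1$ from $\R\times\{w\in E_1:\|w\|_0<r_0\}$ into $\R\times E_{-1}\times\R$. By the mean value formula, $(\xi,v)$ solves the linearization of \eqref{system} along $(\bar y,\bar w)$, up to an error of norm $\omega\le\lambda(t)(|\xi|+\|v\|_1)$. Here $\lambda$ is uniformly bounded. It tends to zero locally uniformly as $y_1(0),y_2(0)\to\bar y(0)$, because $h$ is continuous into $E_1$. For small $\eps$, \eqref{growth} then gives $\|e^{\nu t}\omega\|_{L^2(-\infty,0)}\to0$.

Take two such quotients, $(\xi,v)$ and $(\xi^*,v^*)$. By Lemma~\ref{L:res}, their difference satisfies \eqref{linear} with $y=\bar y$, $k=C\eps$ and error $\omega+\omega^*$. Its first component vanishes at $t=0$. Apply Lemma~\ref{L:two} and let $T\to\infty$, using \eqref{growth}. We obtain
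\[
\|v(0)-v^*(0)\|_0\le C\|e^{\nu t}(\omega+\omega^*)\|_{L^2(-\infty,0)}\longrightarrow0 .
\]
So the difference quotients of $h$ converge in $E_0$ as both of their arguments tend to $\bar y(0)$. Since $\bar y(0)$ is arbitrary, $h$ is $C^1$, and so is $s$. Their $C^1$ bounds are the Lipschitz bounds already proved.

As $h\in C^1(\T;E_0)\cap C(\T;E_1)$, the curve $p\mapsto Z_p$ is $C^1$ in $\Xcal$. In the variable $z$ its tangent is $-e_y-\partial_zh+\eps\partial_yh$, on which $\ell_y$ equals $-1+O(\eps)\ne0$. Its inverse is continuous by Lemma~\ref{L:chart}.
\end{proof}

\begin{lemma}[Range and tails]\label{L:tails}
Item~3 holds, with uniformly exponential convergence at large periods. The map $p\mapsto Z_p$ is continuous in the uniform norm.
\end{lemma}

\begin{proof}
By \eqref{weak}, the orbits on $\Mcal$ are bounded entire solutions. They are therefore classical, and $|Z_p'|\le C_L$ with a constant that may depend on $L$. The constants $0$ and $1$ do not belong to $\Xcal$, so the strong maximum principle gives $0<Z_p<1$. At large periods the remaining claims follow from Lemma~\ref{L:front} and $|v(z)|\le Ce^{-\eta|z|}\|v\|_0$. At small periods, the set $\{Z_p-U_p:0\le p\le L\}$ is compact in $L^2$, so its $L^2$ tails are uniformly small. Every Lipschitz function $v$ satisfies $|v(x)|^3\le C\Lip(v)\int_{|x'|\ge|x|}v^2\,dx'$. This gives the uniform limits and the continuity for $0\le p\le L$, and translation by $L$ gives them for all $p$.
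\end{proof}

\section{Dynamics on the invariant front families}\label{s:dyn}

\begin{lemma}[Strict ordering by phase]\label{L:order}
If $p_1<p_2$, then $Z_{p_1}<Z_{p_2}$ everywhere. At large periods, $\partial_pZ_p>0$ everywhere.
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the time-one solution operator of $v_t=(a(x/L)v_x)_x+b(x/L)v_x-\|f_u\|_\infty v$. It maps bounded continuous functions $v\ge0$, $v\not\equiv0$, to positive functions. Let $\pi$ be the time $-1$ map of $\dot p=v_L(p)$, which is strictly increasing. By \eqref{weak}, the difference of the orbits through $Z_{p_2}$ and $Z_{p_1}$ is a nonnegative supersolution of this linear equation. Hence
\[
Z_{p_2}-Z_{p_1}\ge\mathcal K\big(Z_{\pi(p_2)}-Z_{\pi(p_1)}\big)>0,
\]
since profiles with different positions are distinct. At large periods, $\pi$ is a $C^1$ diffeomorphism. Dividing by $p_2-p_1$ and passing to the limit gives $\partial_pZ_p\ge\pi'(p)\,\mathcal K[(\partial_pZ)_{\pi(p)}]$. The right side is positive, because the tangent is nonnegative and nonzero.
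\end{proof}

\begin{proof}[Completion of the proof of Theorem~\ref{T:main}]
Only the classification in item~2 remains. By Lemma~\ref{L:tails}, every orbit on $\Mcal$ is a transition front. It is stationary exactly when $v_L(p)=0$. On a bounded component of $\{v_L\neq0\}$, the position runs monotonically from one end to the other in infinite time, so $Z_{p(t)}$ converges uniformly to the corresponding stationary fronts. If $v_L$ has no zero, put $\tau=\int_0^Lv_L^{-1}\,dp$ and $c_L=L/\tau$. Then $p(t+\tau)=p(t)+L$, and so $u(t+\tau,x+L)=u(t,x)$. The function $\Phi(z,y)=u((Ly-z)/c_L,Ly)$ is therefore $1$-periodic in $y$. It has the required uniform limits because $p(t)-c_Lt$ is bounded.
\end{proof}

\begin{remark}\label{R:uniform}\normalfont
Suppose that $f_\lambda(y,u)$ is smooth in $(\lambda,y,u)$ for $\lambda\in[0,1]$, and satisfies Assumption~\ref{A:large} and the common hypotheses with the same bounds. Then $\eps_0$ and the other constants can be chosen independently of $\lambda$. Indeed, $\lambda$ is one more parameter in Lemma~\ref{L:front}, and in Lemma~\ref{L:energy} we cover $\T\times[0,1]$ instead of $\T$. All other constants depend only on those of these two lemmas and on the bounds for the coefficients.
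\end{remark}

\section{Realization of arbitrary smooth circle flows}\label{s:real}

We encode $q$ along the translates of an explicit front, as in \cite{DLX}. The flat encoding and the renormalized energy used there are not needed.

\begin{proof}[Proof of Theorem~\ref{T:real}]
Put $\Lambda(u)=u(1-u)$, $g=-\Lambda\Lambda'$, $\Psi(z)=(1+e^z)^{-1}$ and $\Psi_p=\Psi(\cdot-p)$. Then $\Psi'=-\Lambda(\Psi)$ and $\Psi''+g(\Psi)=0$.

For an embedded curve with $Z_{p+L}(x+L)=Z_p(x)$, the map $y\mapsto[Z_{Ly}]$ is a homeomorphism from $\T$ onto $\widehat\Mcal$. It identifies $\overline S_t$ with the flow of $\hat q(y)=v_L(Ly)/L$. So it suffices to find an increasing bijection $H$ of $\R$, with $H(\theta+1)=H(\theta)+1$, that conjugates the lifted flows of $q$ and $\hat q$.

\medskip\noindent\emph{Step 1: flows without equilibria.}
If $q$ has no zero, take $f=g+c\Lambda$ with $c=\frac12\operatorname{sgn}q$. This reaction is bistable, and $\Psi(x-ct)$ is its traveling front. Neither the equation nor the large-period coordinates depend on $L$, so the conclusions of Theorem~\ref{T:main} are available for every $L$. By item~4, $Z_p=\Psi_p$ and $v_L=c$. Take $T_q=\int_0^1|q|^{-1}$, $L=T_q/2$ and $H(\theta)=T_q^{-1}\int_0^\theta|q|^{-1}$. Then $H'q=c/L=\hat q$, as required.

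\medskip\noindent\emph{Step 2: the reaction and the sign of the velocity.}
Suppose now that $q$ has a zero. Choose a smooth $k\ge0$, supported in $(1/3,2/3)$, with $k(1/2)>0$, and set
\[
f_\lambda(y,u)=g(u)+k(u)\,q(y)^2\,q\big(y-\lambda\Psi^{-1}(u)\big),\qquad0\le\lambda\le1 .
\]
Since $g'\ge1/3$ on $[1/3,2/3]$, all $f_\lambda$ satisfy Assumption~\ref{A:large} once $k$ is multiplied by a small constant. They agree with $g$ outside that interval, and we give them a common extension. By Remark~\ref{R:uniform}, we can fix $L$ so large that Theorem~\ref{T:main} applies to $f=f_{1/L}$. We claim that
\begin{equation}\label{sign}
\operatorname{sgn}v_L(p)=\operatorname{sgn}q(p/L)\qquad(p\in\R).
\end{equation}

If $q(p/L)=0$, then $f(x/L,\Psi_p)=g(\Psi_p)$, so $\Psi_p$ is stationary. Also $f(p/L,\cdot)=g$, so $\Psi_p=\Theta(p,0)$. By item~4 and the uniqueness of coordinates, $Z_p=\Psi_p$ and $v_L(p)=0$.

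Otherwise $p$ lies in a bounded component $(p_-,p_+)$ of $\{q(\cdot/L)\ne0\}$. Write $Z=Z_p$ and $X(x)=x-\Psi^{-1}(Z(x))$. The strict order gives $\Psi_{p_-}<Z<\Psi_{p_+}$, that is, $p_-<X(x)<p_+$. The equation on $\Mcal$ reads
\[
v_L(p)\,\partial_pZ_p=Z''+g(Z)+k(Z)\,q(x/L)^2\,q(X/L).
\]
Put $B=Z'+\Lambda(Z)$ and $m(x)=\exp\big(-\int_0^x\Lambda'(Z)\big)$. Then $m(Z''+g(Z))=(mB)'$. The function $B$ is bounded, and $m$ decays exponentially at both ends because $\Lambda'(Z)\to\pm1$ as $x\to\pm\infty$. Multiplying the equation by $m$ and integrating, we get
\[
v_L(p)\int m\,\partial_pZ_p\,dx=\int m\,k(Z)\,q(x/L)^2\,q(X/L)\,dx .
\]
The integral on the left is positive. The integrand on the right is everywhere zero or of the sign of $q(p/L)$. It is nonzero at a point where $Z=1/2$, since there $x=X(x)\in(p_-,p_+)$. This proves \eqref{sign}.

\medskip\noindent\emph{Step 3: the conjugacy.}
By \eqref{sign}, the Lipschitz periodic fields $q$ and $\hat q$ have the same zeros and signs. Let $H$ be the identity on their zero set. On a complementary interval with midpoint $\theta_*$, both $t\mapsto\Phi_t^q(\theta_*)$ and $t\mapsto\Phi_t^{\hat q}(\theta_*)$ map $\R$ monotonically onto that interval, in the same direction. Define $H(\Phi_t^q(\theta_*))=\Phi_t^{\hat q}(\theta_*)$ there. Then $H$ is an increasing bijection of $\R$, and hence a homeomorphism. It commutes with integer translations and conjugates the two flows. The map $\mathcal H(\theta)=[Z_{LH(\theta)}]$ is the required conjugacy. The other properties of $\Mcal$ are contained in Theorem~\ref{T:main}.
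\end{proof}

\begin{thebibliography}{99}
\bibitem{CH} S.-N. Chow and J. K. Hale, \emph{Methods of Bifurcation Theory}, Springer, 1982.
\bibitem{DHZ} W. Ding, F. Hamel and X.-Q. Zhao, Bistable pulsating fronts for reaction-diffusion equations in a periodic habitat, \emph{Indiana Univ. Math. J.} 66 (2017), 1189--1265.
\bibitem{DLX} W. Ding, X. Liang and L. Xu, Bistable fronts in periodic media: phase reduction and realization of circle flows, arXiv:2610.34228 (2026).
\bibitem{FM} P. C. Fife and J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, \emph{Arch. Rational Mech. Anal.} 65 (1977), 335--361.
\bibitem{GR} Th. Gallay and E. Risler, A variational proof of global stability for bistable travelling waves, \emph{Differential Integral Equations} 20 (2007), 901--926.
\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \emph{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.
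\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vols. I and II, Springer, 1972.
\bibitem{MS} J. Mallet-Paret and G. R. Sell, Inertial manifolds for reaction diffusion equations in higher space dimensions, \emph{J. Amer. Math. Soc.} 1 (1988), 805--866.
\bibitem{MN} C. B. Muratov and M. Novaga, Global exponential convergence to variational traveling waves in cylinders, \emph{SIAM J. Math. Anal.} 44 (2012), 293--315.
\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.
\bibitem{Ro} J. C. Robinson, Inertial manifolds and the cone condition, \emph{Dynam. Systems Appl.} 2 (1993), 311--330.
\bibitem{ST} A. Scheel and S. Tikhomirov, Depinning asymptotics in ergodic media, arXiv:1610.07102 (2016).
\bibitem{St} W. Stannat, Stability of travelling waves in stochastic bistable reaction-diffusion equations, arXiv:1404.3853 (2014).
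\bibitem{Xin} X. Xin, Existence and stability of traveling waves in periodic media governed by a bistable nonlinearity, \emph{J. Dynam. Differential Equations} 3 (1991), 541--573.
\bibitem{Ze} S. Zelik, Inertial manifolds and finite-dimensional reduction for dissipative PDEs, \emph{Proc. Roy. Soc. Edinburgh Sect. A} 144 (2014), 1245--1327; arXiv:1303.4457.
\end{thebibliography}

\end{document}
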